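\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\J}{\mathsf{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Memory-dependent diffusion of an internally driven charged particle in a nonuniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact strong-field limits of the long-time diffusion coefficients of a charged particle that obeys a generalized Langevin equation in a spatially periodic magnetic field. In contrast to the uniform case, the memory of the bath survives at leading order. The limits are given by two variational formulas in which the memory kernel enters only through its integral and its initial slope. When the field has open contours, the coefficient along them saturates and the coefficient across them decays as $B^{-2}$. The prefactor of this decay decreases strictly with the correlation time between two explicit values, whose ratio can be arbitrarily small. A weak-field expansion shows that uniform fields are the only smooth periodic fields in which diffusion is independent of the correlation time.
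\end{abstract}

\maketitle

Transport across a magnetic field is often modeled by following a single charged Brownian particle \cite{taylor,kursunoglu,czopnik}. If the fluctuating force is colored and comes from the bath that also supplies the friction, then the friction must be retarded \cite{kubo}. Paraan, Solon, and Esguerra \cite{pse} solved the resulting generalized Langevin equation for a uniform field and exponential memory. They found that each transverse mean-square displacement grows as $2Dt$, with
\begin{equation}\label{uniform}
 D=\frac{k_BT}{m}\,\frac{\gamma}{\gamma^2+\omega^2},
\end{equation}
where $\gamma$ is the dissipation rate and $\omega$ is the cyclotron frequency. The correlation time $\tau$ does not appear, and they argued that the same formula holds for other kernels with a finite correlation time. Related work has dealt with (i) other kernels in uniform fields, where the equation remains linear \cite{tothova,baura}, and (ii) nonuniform fields without memory, through small-mass limits \cite{lee,vuijk,cerrai} and guiding-center kinetic equations \cite{brizard,bostan}. Closest to our problem are Cerrai, Wehr, and Zhu \cite{cerrai}, who sent the mass and then the friction to zero and obtained a diffusion on the graph of contours of the field, and Lim \cite{lim}, who included a nonuniform field in a study of limits where inertial or memory times vanish. These results leave out the combination of finite memory with a nonuniform field. The equation is then nonlinear, and we know of no result that decides whether the memory still drops out of $D$.

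In this paper we show that it does not, and we calculate what replaces Eq.~(\ref{uniform}) in a strong periodic field. The limit of long times is taken first, and the mass and memory are kept fixed throughout. The main result, Eqs.~(\ref{main1}) and (\ref{main2}), expresses the limits of $D$ and $\omega^2D$ through variational problems in the position and the magnetic moment. We then extract their dependence on the memory and close with a weak-field expansion that applies to every smooth periodic field. Several ingredients are borrowed. The gradient drift and the adiabatic invariance of the magnetic moment are classical \cite{northrop}, and diffusion at fixed moment under slow fluctuations is familiar in plasma physics \cite{birmingham,isichenko}. The role of open streamlines and of first integrals is known from convection-enhanced diffusion \cite{majda,fannjiang}. Our method is a form of the perturbed test function method \cite{evans}.

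Let the induction field point along a fixed axis, with a magnitude that is a smooth lattice-periodic function of the position $\bm x$ in the perpendicular plane. We choose units in which the unit cell has area one and $k_BT/m=1$, and we denote cell averages by an overbar. The local cyclotron frequency $qB/m$ is written as $\omega b(\bm x)$, where the profile $b$ is fixed and $\omega>0$ sets the strength. The motion in the plane obeys $\dot{\bm X}=\bm V$ and
\begin{equation}\label{eom}
 \dot{\bm V}(t)+\int_0^t\Gamma(t-t')\bm V(t')\,dt'-\omega b(\bm X)\J\bm V(t)=\bm\eta(t),
 \qquad \J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The driving is internal, so $\bm\eta$ is a centered Gaussian process with $\mean{\eta_i(t)\eta_j(t')}=\delta_{ij}\Gamma(|t-t'|)$. For the strong-field results we assume that $b>0$ and that $\nabla b\neq0$ almost everywhere. The second condition holds for every nonconstant analytic profile.

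We admit all kernels of the form $\Gamma(t)=c^Te^{-Mt}c$, where $c\in\mathbb R^n$ is nonzero and $M$ is a real matrix whose symmetric part $Q$ is positive definite. Two numbers will matter:
\begin{equation}
 \gamma=\int_0^\infty\Gamma(t)\,dt=c^TM^{-1}c,\qquad \alpha=-\dot\Gamma(0^+)=c^TQc .
\end{equation}
By the Kalman-Yakubovich-Popov lemma \cite{khalil}, this class consists of the decaying kernels with a rational Laplace transform, a strictly positive noise spectrum, and $\alpha>0$. It contains all finite positive combinations of exponentials and damped cosines. The kernel $(\gamma/\tau)e^{-t/\tau}$ of Ref.~\cite{pse} has $\alpha=\gamma/\tau^2$.

Our starting point is the usual Markovian representation \cite{ottobre}. We introduce planar vectors $z=(\bm z_1,\dots,\bm z_n)$ with gradients $\nabla_k$, and for $g\in\mathbb R^n$ we put $\bm z_g=\sum g_k\bm z_k$ and $\bm\partial_g=\sum g_k\nabla_k$. If $z(0)$ is a standard Gaussian vector and $dz=-(Mz+c\bm V)\,dt+\sqrt{2Q}\,dW$, then $\bm z_c$ has the law of the total bath force in Eq.~(\ref{eom}). The generator is $L=\omega bR+A+K$, where
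\begin{gather}
 R=\J\bm v\cdot\nabla_v,\qquad
 A=\bm v\cdot\nabla_x+\bm z_c\cdot\nabla_v-\bm v\cdot\bm\partial_c,\nonumber\\
 K=\sum_{kl}\bigl(Q_{kl}\nabla_k\cdot\nabla_l-M_{kl}\,\bm z_l\cdot\nabla_k\bigr).
\end{gather}
From now on $\mean{\cdot}$ is the equilibrium average, in which $\bm x$ is uniform over the cell and $(\bm v,z)$ is standard Gaussian. The operators $bR$ and $A$ are antisymmetric for this average. The adjoint $K^\dagger$ is obtained by transposing $M$. It satisfies $K^\dagger\bm z_g=-\bm z_{Mg}$, and $K^\dagger G$ has zero average over $z$ for every $G$.

The process, with $\bm x$ reduced to the cell, has three standard properties. First, the noise acts on all of $z$, which drives $\bm v$, which drives $\bm x$, so H\"ormander's condition holds. Second, any smooth path of the particle can be produced by controlling $\bm z_c$, so any state can be steered to any other. Third, for small $\delta>0$ every positive integer power $\mathcal W$ of $1+|\bm v|^2+|z|^2+\delta\,\bm v\cdot\bm z_c$ satisfies $L\mathcal W\le C-\kappa\mathcal W$ with $\kappa>0$. This follows from $L(|\bm v|^2+|z|^2)=4\operatorname{tr}Q-2\sum Q_{kl}\bm z_k\cdot\bm z_l$ and $L(\bm v\cdot\bm z_c)\le C|z|^2-|c|^2|\bm v|^2/2$. By the ergodic theorem of Ref.~\cite{msh}, these properties imply that $|e^{tL}r-\mean r|\le C'\mathcal We^{-\kappa't}$ whenever $|r|\le\mathcal W$, with positive constants that may depend on $\omega$.

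The mean-square displacement along a unit vector $\bm e$ is therefore $2Dt$ plus a bounded term, for any initial position and velocity. The function $\chi=\int_0^\infty e^{tL}\,\bm e\cdot\bm v\,dt$ is polynomially bounded, has zero mean, solves $L\chi=-\bm e\cdot\bm v$, and is smooth by hypoellipticity. The Green-Kubo formula and the It\^o isometry for the martingale $\bm e\cdot\bm X+\chi$ give
\begin{equation}\label{D}
 D=D(\bm e)=\mean{\chi\,\bm e\cdot\bm v}=\sum_{kl}Q_{kl}\mean{\nabla_k\chi\cdot\nabla_l\chi}.
\end{equation}
Let $\cP$ be the class of smooth functions, periodic in $\bm x$, all of whose derivatives are polynomially bounded. For $G\in\cP$ the equation for $\chi$ reads
\begin{equation}\label{weak}
 \mean{\chi\,(\omega bR+A-K^\dagger)G}=\mean{G\,\bm e\cdot\bm v}.
\end{equation}
Everything below follows from suitable choices of $G$. Constants may henceforth depend on the profile, the kernel, and the test function, but not on $\omega$.

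We first bound $\mean{\chi r}$ for $r\in\cP$. If $r$ has zero average over $z$, the Gaussian Poincar\'e inequality and Eq.~(\ref{D}) give $|\mean{\chi r}|\le C\sqrt D$. Next suppose that $r(\bm x,\bm v)$ has zero average over $\bm v$. Then $r=(\nabla_v-\bm v)\cdot\bm\phi$, where $\bm\phi=-\nabla_v\int_0^\infty e^{t(\nabla_v^2-\bm v\cdot\nabla_v)}r\,dt$ lies in $\cP$ by Mehler's formula. For $G=\bm z_c\cdot\bm\phi/|c|^2$ the right side of Eq.~(\ref{weak}) vanishes, while $AG-r$, $bRG$, and $K^\dagger G$ have zero average over $z$. Hence $|\mean{\chi r}|\le C(1+\omega)\sqrt D$. The factor $1+\omega$ is absent when $r$ is linear in $\bm v$, because $\bm\phi$ is then independent of $\bm v$ and $RG=0$. Finally, a function $r(\bm x)$ of zero mean equals $\nabla^2\psi$ with $\psi$ periodic. For $G=\bm v\cdot\nabla\psi$ the right side again vanishes, $bRG$ is linear in $\bm v$, and $AG-r$ is a sum of terms of the two previous types. Altogether,
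\begin{equation}\label{apriori}
 |\mean{\chi r}|\le C(1+\omega)\sqrt D\quad(r\in\cP),\qquad
 \frac{1}{C(1+\omega)}\le\sqrt D\le C .
\end{equation}
The last two inequalities come from the bound for linear $r$, applied to Eq.~(\ref{weak}) with $G=\bm e\cdot\bm v$ and to Eq.~(\ref{D}), respectively.

We now take $\omega\ge1$ and write $\simeq$ for equality up to $O(\sqrt D)$. Let $P$ denote the average over the direction of $\bm v$, and $\Pi$ the average over this direction and $z$. Integration over the angle solves $bRG=r-Pr$ within $\cP$, and $G$ can be taken even in $\bm v$ if $r$ is even. Equations (\ref{weak}) and (\ref{apriori}) then give $\mean{\chi(r-Pr)}\simeq0$. Since $Pr-\Pi r$ has zero average over $z$, we obtain the first of the relations
\begin{equation}\label{avg}
 \mean{\chi r}\simeq\mean{\chi\,\Pi r},\qquad
 \omega\mean{\chi\,bRG}\simeq\mean{G\,\bm e\cdot\bm v}-\mean{\chi\,\Pi AG}.
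\end{equation}
The second follows by inserting the first into Eq.~(\ref{weak}). Its right side vanishes when $G$ is even in $\bm v$.

The variables that survive the average $\Pi$ are $\bm x$ and the magnetic moment $\mu=|\bm v|^2/2b$. Their equilibrium density is $\varrho=be^{-\mu b}$. Below, $\nabla$ is the spatial gradient at fixed $\mu$ and a prime denotes $\partial_\mu$. For smooth periodic functions $\bm a(\bm x,\mu)$ and $s(\bm x,\mu)$ with polynomially bounded derivatives we define
\begin{equation}
 \dv(\bm a,s)=\frac{\nabla\cdot(\varrho\bm a)+(\varrho\mu s)'}{\varrho},\qquad
 \Lambda(\bm a,s)=\mean{\bm e\cdot\bm a}-\mean{\chi\dv(\bm a,s)}.
\end{equation}
Thus $\Lambda$ pairs the flux $(\bm a,\mu s)$ with the distributional gradient of $\bm e\cdot\bm x+\Pi\chi$. For functions $G$ and $\bm y$ of $(\bm x,\mu,z)$, the chain rule and $P(v_iv_j)=\mu b\,\delta_{ij}$ give
\begin{equation}\label{algebra}
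 AG=\bm v\cdot\hn G,\qquad PA(\bm v\cdot\bm y)=\bm z_c\cdot\bm y+\mu b\,\hn\cdot\bm y,
\end{equation}
where $\hn=\nabla+b^{-1}\bm f\,\partial_\mu-\bm\partial_c$, and $\bm f=\bm z_c-\mu\nabla b$ is the sum of the bath and mirror forces. In particular $\Pi A(s\,\bm v\cdot\bm z_g/b)=2(g\cdot c)\dv(0,s/b)$, so Eq.~(\ref{avg}) yields
\begin{equation}\label{fluxmu}
 \omega\mean{\chi\,s\,\J\bm v\cdot\bm z_g}\simeq2(g\cdot c)\,\Lambda(0,s/b).
\end{equation}

To obtain the spatial fluxes we take $G(\bm x,\mu,z)$ with $\hn G\in\cP$ and set $G_1=\bm v\cdot\J\hn G/b$, so that $bRG_1=AG$. The two components of $\hn$ commute. Indeed, in terms of the energy $\epsilon=\mu b$ we have $\hn=\nabla|_\epsilon+\bm z_c\partial_\epsilon-\bm\partial_c$, and $\partial_{c,i}z_{c,j}=|c|^2\delta_{ij}$ is symmetric. Equation (\ref{algebra}) therefore gives
\begin{equation}
 PAG_1=\bm f\cdot\J\hn G/b=-\bm w\cdot(\nabla-\bm\partial_c)G,\qquad \bm w=\J\bm f/b,
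\end{equation}
where $\bm w/\omega$ is the guiding-center drift. The remainder $(1-P)AG_1$ is even in $\bm v$, so by Eq.~(\ref{avg}) its pairing with $\chi$ is $O(\sqrt D/\omega)$. Using $G_1$ in Eq.~(\ref{weak}), we arrive at
\begin{equation}\label{master}
 \omega\mean{\chi AG}=\mean{\mu\,\bm e\cdot\J\hn G}+\mean{\chi\,\bm w\cdot(\nabla-\bm\partial_c)G}+\mean{\chi K^\dagger G_1}+O(\sqrt D/\omega).
\end{equation}

For $G\in\cP$ this relation simplifies. Its left side equals $\omega\mean{\chi K^\dagger G}$ by Eq.~(\ref{weak}), and its third term is $\simeq0$. Its first term equals $-\mean{G\,\bm e\cdot\bm w}$, because
\begin{equation}\label{parts}
 \mean{\mu\hn G}=\mean{b^{-1}\bm v\,AG}=-\mean{G\,PA(\bm v/b)}=-\mean{G\bm f/b}.
\end{equation}
We make two choices. For $G=F(\bm x,\mu)$, the average $\Pi$ of the function multiplying $\chi$ in the second term is $\bm w_0\cdot\nabla F=\dv(F\bm w_0,0)$, where $\bm w_0=-\mu\J\nabla b/b$. For $G=\bm z_g\cdot\bm\phi(\bm x,\mu)$ it is $(g\cdot c)\,b^{-1}(\nabla-\mu\nabla b)\cdot\J\bm\phi=(g\cdot c)\dv(\J\bm\phi/b,0)$. Consequently
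\begin{gather}
 \Lambda(F\bm w_0,0)\simeq0,\label{constraint}\\
 \omega\mean{\chi\,\bm z_{Mg}\cdot\bm\phi}\simeq(g\cdot c)\,\Lambda(\J\bm\phi/b,0).\label{fluxx}
\end{gather}
Equation (\ref{weak}) with $G=\bm e\cdot\bm z_c$ states that $|c|^2D=\mean{\chi\,\bm e\cdot\bm z_{Mc}}$, so Eq.~(\ref{fluxx}) also gives
\begin{equation}\label{DLambda}
 \omega D\simeq\Lambda(\J\bm e/b,0).
\end{equation}

These relations lead to a sharp bound on $\Lambda$. Let $h=(M^T)^{-1}c$, for which $h^TQh=\gamma$. We use Eq.~(\ref{fluxx}) with $g=M^{-1}Qh$, for which $g\cdot c=\gamma$, and Eq.~(\ref{fluxmu}) with $g=Qc$, for which $g\cdot c=\alpha$. Gaussian integration by parts in $z$ then gives
\begin{equation}\label{rep}
 \Lambda(\bm a,s)\simeq\omega\sum_{kl}Q_{kl}\mean{\nabla_k\chi\cdot\bm y_l},\qquad
 \bm y_l=-\frac{b}{\gamma}\,h_l\,\J\bm a+\frac{bs}{2\alpha}\,c_l\,\J\bm v .
\end{equation}
The two parts of $\bm y_l$ are orthogonal by parity in $\bm v$. The Schwarz inequality and Eq.~(\ref{D}) show that
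\begin{equation}\label{schwarz}
 |\Lambda(\bm a,s)|\le\omega\sqrt D\,\Bigl\langle\frac{b^2|\bm a|^2}{\gamma}+\frac{\mu b^3s^2}{2\alpha}\Bigr\rangle^{1/2}+O(\sqrt D).
\end{equation}
Of the whole kernel, only $\gamma$ and $\alpha$ remain in the leading term. The quadratic form dual to the one above, and the linear form suggested by Eq.~(\ref{DLambda}), are
\begin{equation}\label{forms}
 \cE(U)=\Bigl\langle\frac{\gamma|\nabla U|^2}{b^2}+\frac{2\alpha\mu\,U'^2}{b^3}\Bigr\rangle,\qquad
 \cF(U)=\Bigl\langle\frac{\J\bm e\cdot\nabla U}{b}\Bigr\rangle ,
\end{equation}
and they satisfy $\cF^2\le\cE/\gamma$. We denote by $\cH_{\bm p}$ the set of functions $U(\bm x,\mu)$, locally in $H^1$ for $\mu>0$, such that $U-\bm p\cdot\bm x$ is periodic, $\cE(U)<\infty$, and $\J\nabla b\cdot\nabla U=0$. The last condition says that $U$ is constant along the contours of the field.

For $F\in\cH_{\bm p}$ with $F-\bm p\cdot\bm x\in\cP$, Eq.~(\ref{master}) can be evaluated one order further. The periodic part of $F$ does not contribute to the left side, which is thus $\omega\mean{\chi\,\bm p\cdot\bm v}$. The first term is $-\cF(F)$, since $\mean{\mu\hn F}=\mean{\nabla F/b}$. For the periodic part this identity follows from Eq.~(\ref{parts}) and an integration by parts in $\bm x$, and for the linear part from $\mean\mu=\mean{1/b}$. In the remaining terms,
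\begin{equation}
 \bm w\cdot\nabla F=-\bm z_c\cdot\J\nabla F/b,\qquad K^\dagger G_1=F'\,\J\bm v\cdot\bm z_{Mc}/b^2 .
\end{equation}
We multiply Eq.~(\ref{master}) by $\omega$, and apply Eq.~(\ref{fluxx}) with $g=M^{-1}c$ and Eq.~(\ref{fluxmu}) with $g=Mc$. This gives
\begin{equation}
 \omega^2\mean{\chi\,\bm p\cdot\bm v}+\omega\cF(F)\simeq\Lambda\bigl(\gamma\nabla F/b^2,\;2\alpha F'/b^3\bigr),
\end{equation}
and hence, by Eq.~(\ref{schwarz}),
\begin{equation}\label{test}
 \bigl|\omega^2\mean{\chi\,\bm p\cdot\bm v}+\omega\cF(F)\bigr|\le\omega\sqrt{D\,\cE(F)}+O(\sqrt D).
\end{equation}

Before passing to the limit we need the structure of $\cH_{\bm p}$. The critical values of $b$ form a closed null set by Sard's theorem. Since $\nabla b\ne0$ almost everywhere, the coarea formula shows that they are taken on a set of zero area. The rest of the cell, regarded as a torus, is a countable union of annuli foliated by smooth contours. We call such a contour open if it does not close in the plane. Disjoint simple closed curves on a torus cannot wind in different directions, so all open contours repeat with the same lattice vector $\pm\bm l$. Let $\bm n$ be a unit normal to $\bm l$. For almost every $\mu$, the gradient of $U\in\cH_{\bm p}$ lies in the space $\mathcal V$ of square-integrable fields $\varphi\nabla b$ with $\varphi$ constant on each contour. For a weight $\rho(b)$ the coarea formula gives
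\begin{equation}\label{coarea}
 \overline{\varphi\nabla b}=|\bm l|\,\bm n\int d\beta\sum_{\cC\ \mathrm{open}}\sigma_\cC\varphi_\cC,\qquad
 \overline{\rho\,|\varphi\nabla b|^2}=\int d\beta\,\rho(\beta)\sum_{\cC}a_\cC\varphi_\cC^2 .
\end{equation}
Here $\cC$ runs over the contours at level $\beta$, the sign $\sigma_\cC$ records the side on which $b$ increases, and $a_\cC=\oint_\cC|\nabla b|\,dl$. Thus $\cH_{\bm e}$ is empty unless open contours exist and $\bm e=\pm\bm n$. Moreover $\cF(U)=\int d\mu\,\J\bm e\cdot\overline{e^{-\mu b}\nabla U}$ with $e^{-\mu b}\nabla U\in\mathcal V$. It follows that $\cF$ is proportional to $\bm e\cdot\bm l$, and that it vanishes if there are no open contours. In particular $\cF=0$ whenever $\cH_{\bm e}$ is not empty.

The smooth functions allowed in Eq.~(\ref{test}) are dense in $\cH_{\bm p}$ for the seminorm $\cE^{1/2}$. To see this, note that fields $\varphi\nabla b$ with $\varphi$ smooth and supported in compact parts of finitely many annuli are curl-free and dense in $\mathcal V$. By Eq.~(\ref{coarea}), we can keep the mean fixed in this approximation by adding a small multiple of one such field. This proves the claim for functions of $\bm x$ alone, and by subtracting one of them we may assume $\bm p=0$. Truncating the values of $U$ makes it bounded, with a small error by dominated convergence. We then multiply by $\vartheta(N^{-1}\ln\mu)$, where $\vartheta$ is a smooth cutoff equal to one near zero. The error vanishes as $N\to\infty$ because $\int\mu\,|\partial_\mu\vartheta|^2d\mu=O(1/N)$. The result is an $H^1$ function with compact support in $0<\mu<\infty$. We expand it in a Fourier series in $\mu$, multiplied by a fixed cutoff equal to one on the support. Finitely many terms suffice, and each coefficient is a periodic function of $\bm x$ alone that is constant along contours, to which the first step applies.

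We can now let $\omega\to\infty$. Equation (\ref{test}) with $\bm p=0$ gives $2\cF(F)-\cE(F)\le D+O(1/\omega)$. With $\bm p=\bm e$, where $\cF=0$, it gives $\omega\sqrt D\le\cE(F)^{1/2}+O(1/\omega)$. By density,
\begin{equation}\label{half}
 \liminf D\ge\sup_{\cH_0}\,(2\cF-\cE),\qquad \limsup\omega^2D\le\inf_{\cH_{\bm e}}\cE .
\end{equation}

For the opposite inequalities, take any sequence $\omega\to\infty$. By Eqs.~(\ref{D}) and (\ref{apriori}) it has a subsequence along which $1/(\omega\sqrt D)$ tends to a finite limit $\theta\ge0$ and each $\nabla_k\chi/\sqrt D$ converges weakly in $L^2$. By Eqs.~(\ref{rep}) and (\ref{schwarz}), $\Lambda(\bm a,s)/(\omega\sqrt D)$ then converges for all $(\bm a,s)$ to a bounded linear functional. We write it as $\mean{\bm a\cdot\bm u+\mu s\,u_0}$, with $\mean{\gamma|\bm u|^2/b^2+2\alpha\mu u_0^2/b^3}\le1$. By the definition of $\Lambda$, the field $(\bm u-\theta\bm e,u_0)$ is a distributional limit of the gradients of the periodic functions $\Pi\chi/(\omega\sqrt D)$. It is therefore itself the gradient of a periodic function, so $(\bm u,u_0)=(\nabla U,U')$ with $U-\theta\bm e\cdot\bm x$ periodic. Dividing Eqs.~(\ref{constraint}) and (\ref{DLambda}) by $\omega\sqrt D$, we conclude that
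\begin{equation}
 U\in\cH_{\theta\bm e},\qquad\cE(U)\le1,\qquad\sqrt D\to\cF(U).
\end{equation}
If $\theta=0$, the trial function $\cF(U)\,U\in\cH_0$ shows that $\lim D\le\sup_{\cH_0}(2\cF-\cE)$. If $\theta>0$, then $D\to0$ and the same inequality is trivial. Likewise, if $\theta>0$, the trial function $U/\theta\in\cH_{\bm e}$ shows that $\lim\omega^2D=\theta^{-2}\ge\inf_{\cH_{\bm e}}\cE$. If $\theta=0$, this inequality is trivial because $\omega^2D\to\infty$.

Together with Eq.~(\ref{half}), this proves our main result. For every admitted kernel, every smooth periodic profile $b>0$ with $\nabla b\ne0$ almost everywhere, and every direction $\bm e$,
\begin{align}
 \lim_{\omega\to\infty}D(\bm e)&=\max_{U\in\cH_0}\bigl[2\cF(U)-\cE(U)\bigr],\label{main1}\\
 \lim_{\omega\to\infty}\omega^2D(\bm e)&=\min_{U\in\cH_{\bm e}}\cE(U),\label{main2}
\end{align}
where the minimum over an empty set is infinite. The extrema are attained because the admissible gradients form closed affine subspaces of a Hilbert space. Two kernels with the same $\gamma$ and $\alpha$ have the same limits. For comparison, setting $b=1$ on the right sides removes the contour constraint and gives $0$ and $\gamma$, in agreement with Eq.~(\ref{uniform}).

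The appearance of $\alpha$ has a simple interpretation. The guiding center responds to the noise spectrum at zero frequency and diffuses at the rate $\gamma/(\omega b)^2$. The magnetic moment responds to the spectrum at the cyclotron frequency, where the friction has fallen to about $\alpha/(\omega b)^2$. Crossing a cell and thermalizing the moment thus both take a time of order $\omega^2$. However strong the field, the particle retains some memory of its moment while it crosses the mirror potential $\mu b$.

The geometry of the contours separates two regimes. If none is open, then $D\to0$ and $\omega^2D\to\infty$ in every direction. If open contours exist, then
\begin{equation}
 D(\bm e)\to D_\parallel\,\frac{(\bm e\cdot\bm l)^2}{|\bm l|^2},\qquad \omega^2D(\bm n)\to d_\perp<\infty .
\end{equation}
The plateau $D_\parallel$ is positive, since a bump $U=\psi(b)\ge0$ on an annulus of open contours has $|\cF|=|\bm e\cdot\bm l|\int\psi(\beta)\beta^{-2}d\beta$. The second regime is the generic one. A function on the torus with nondegenerate critical points and distinct critical values has one loop in its graph of contours \cite{reeb}, and the contours on that loop are open.

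In this regime $d_\perp$ increases strictly with $\alpha$ at fixed $\gamma$, and $D_\parallel$ decreases strictly. Since $\cE$ is affine in $\alpha$ with a nonnegative slope, it suffices to show that the extremal $U$ depends on $\mu$. Suppose that it does not, and write $\nabla U=\varphi\nabla b$. Variations that are products of a function of $\mu$ and a function of $\bm x$, evaluated with Eq.~(\ref{coarea}), give
\begin{equation}
 \gamma\,\sigma_\cC a_\cC\varphi_\cC/\beta-\zeta=\lambda(\mu)\,e^{\mu\beta}
\end{equation}
on almost every open contour. Here $\lambda$ is a Lagrange multiplier, $\zeta=0$ for $d_\perp$, and $\zeta=\pm|\bm l|$ for $D_\parallel$. The left side is independent of $\mu$ and $\beta$ ranges over an interval, so $\lambda=0$. For $d_\perp$ this makes $\overline{\nabla U}$ vanish, although it must equal $\bm n$. For $D_\parallel$ it gives $\sigma_\cC\varphi_\cC$ a fixed sign, although $\overline{\nabla U}$ must vanish. Both cases are contradictory.

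The range of $d_\perp$ can be found in closed form. Define the measure $d\nu=|\bm l|^2d\beta\sum_{\cC\ \mathrm{open}}1/a_\cC$ on the values of $b$. Its mass is at most one, because $|\bm l|^2\le a_\cC\oint_\cC dl/|\nabla b|$. By Eq.~(\ref{coarea}) and the Schwarz inequality, the minimum of $\overline{\rho|\nabla F|^2}$ over $\nabla F\in\mathcal V$ with mean $\bm n$ is $1/\int\rho^{-1}d\nu$. It is attained when $\varphi_\cC\propto\sigma_\cC/(\rho a_\cC)$ on open contours and $\varphi_\cC=0$ on the others. Trial functions independent of $\mu$ correspond to $\rho=b^{-2}$. Dropping the $\alpha$ term of $\cE$ and minimizing at each $\mu$ corresponds to $\rho=b^{-1}e^{-\mu b}$. Hence
\begin{equation}\label{range}
 \gamma\int_0^\infty\frac{d\mu}{Z(\mu)}<d_\perp<\frac{\gamma}{\int\beta^2\,d\nu},\qquad Z(\mu)=\int\beta e^{\mu\beta}\,d\nu ,
\end{equation}
where strictness follows from strict monotonicity.

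Both bounds are sharp. As $\alpha\to\infty$ the minimizers have bounded $\cE$, so $U'\to0$ and any weak limit is independent of $\mu$. By lower semicontinuity $d_\perp$ tends to the upper bound. For $\alpha\to0$, let $F_\mu$ be the minimizer at fixed $\mu$, normalized so that its periodic part has zero mean. It is a smooth function of $\mu$ with values in $H^1$, so the trial function $F_{\min(\mu,N)}$ has a finite $\alpha$ term. Its $\gamma$ term exceeds the lower bound by at most $\gamma/[Z(N)\min b]$. Letting $\alpha\to0$ and then $N\to\infty$ shows that $d_\perp$ tends to the lower bound, which is an average of Lifson-Jackson coefficients \cite{lifson} in the potentials $\mu b$. For exponential memory, $d_\perp$ thus falls strictly from the upper to the lower bound as $\tau$ runs from zero to infinity. The ratio $d_\perp/\gamma$ depends on the bath only through the thermal flight length $\tau\sqrt{k_BT/m}$, measured in units of the cell size.

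The formulas are simplest when $b$ depends on one coordinate $x_1$. Then $\nu$ is the distribution of the values of $b$, and Eq.~(\ref{range}) becomes
\begin{equation}\label{slab}
 \gamma\int_0^\infty\frac{d\mu}{\overline{b\,e^{\mu b}}}<d_\perp<\frac{\gamma}{\overline{b^2}},\qquad
 D_\parallel=\frac1\gamma-\frac{\bar b^{\,2}}{\gamma^2}\,d_\perp .
\end{equation}
The second relation follows on completing the square in Eq.~(\ref{main1}), since $2\cF(U)-\cE(U)=1/\gamma-\cE(U-\gamma^{-1}\!\int b\,dx_1)$ for $\bm e$ along the $x_2$ axis. The effect of memory can be arbitrarily large. Suppose that $b$ equals $\beta\ge2$ on a fraction $\beta^{-2}$ of the cell and equals one elsewhere. The upper bound is then at least $\gamma/2$. Since $Z\ge1/2+e^{\mu\beta}/\beta$, the lower bound is at most $(2\gamma/\beta)\ln(1+\beta/2)$, which vanishes as $\beta\to\infty$. Admissible smooth profiles with values in $[1,\beta]$ approximate both bounds by dominated convergence.

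We finally consider weak fields, where $b=\sum_{\bm k}b_{\bm k}e^{i\bm k\cdot\bm x}$ may be any smooth periodic profile, of any sign. Equations (\ref{weak}) and (\ref{apriori}) remain valid. The operator $S=(A-K^\dagger)^{-1}$ maps the functions of zero mean in $\cP$ into $\cP$. Indeed, $K^\dagger-A$ generates a linear process of the type considered above. Its derivatives with respect to the initial data are bounded for $\bm X$ and exponentially small for $(\bm V,z)$, while spatial derivatives of a periodic function have zero mean and relax exponentially. Equation (\ref{weak}) therefore gives $\mean{\chi r}=\mean{\chi_0r}-\omega\mean{\chi\,bRSr}$ for $\mean r=0$, where $\chi_0=\bm e\cdot(\bm v+\bm z_h)/\gamma$ is the zero-field solution. We iterate this identity three times, starting from $r=\bm e\cdot\bm v$ and $Sr=\bm e\cdot(\bm v-\bm z_{M^{-1}c})/\gamma$, and bound the remainder by Eq.~(\ref{apriori}). The result is
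\begin{equation}
 D=\frac1\gamma-\frac{\omega^2}{\gamma^2}\mean{r_*Sr_*}+O(\omega^3),\qquad r_*=b\,\bm e\cdot\J\bm v .
\end{equation}
Here $\mean{r_*Sr_*}$ is the time integral of the zero-field autocorrelation of $r_*$. Let $2H(t)$ be the zero-field equilibrium mean-square displacement of one coordinate. Gaussian averaging shows that this autocorrelation is $\sum|b_{\bm k}|^2[\ddot H-(\bm k\cdot\J\bm e)^2\dot H^2]e^{-k^2H}$. An integration by parts in time gives
\begin{equation}\label{weakfield}
 D=\frac1\gamma-\frac{\omega^2}{\gamma^2}\Bigl[\frac{\bar b^{\,2}}{\gamma}+\sum_{\bm k\ne0}(\bm k\cdot\bm e)^2|b_{\bm k}|^2I_k\Bigr]+O(\omega^3),
 \qquad I_k=\int_0^\infty\dot H^2e^{-k^2H}dt .
\end{equation}

For exponential memory the velocity autocorrelation $\ddot H$ solves $\tau\ddot y+\dot y+\gamma y=0$ with $y(0)=1$ and $\dot y(0)=0$. When $\gamma\tau\le1/4$ we have $0<\ddot H<1$ for $t>0$. Thus $0<\dot H<\sqrt{2H}$, and
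\begin{equation}
 I_k<\int_0^\infty\sqrt{2H}\,e^{-k^2H}\,dH=\sqrt{\pi/2}\;k^{-3}.
\end{equation}
As $\tau\to\infty$ we have instead $\ddot H\to1$ on bounded intervals, and Fatou's lemma gives $\liminf I_k\ge\sqrt{\pi/2}\,k^{-3}$. If $\bm e\cdot\nabla b$ is not identically zero, the bracket in Eq.~(\ref{weakfield}) therefore takes different values at two correlation times, and so does $D(\bm e)$ for all small $\omega>0$. Together with Eq.~(\ref{uniform}), this shows that the diffusion coefficients are independent of $\tau$ at all field strengths if and only if the field is uniform.

In summary, we have extended the theory of the internally driven charged particle from uniform to periodic fields. The strong-field limits were obtained exactly, and they depend on the bath through two numbers, the integral and the initial slope of the kernel, where the uniform problem needs only the first. In a generic field, longer memory enhances transport along the open contours and suppresses it across them, by a factor that can be arbitrarily large for suitable profiles. The independence of the correlation time found in Ref.~\cite{pse} turns out to characterize uniform fields. Our strong-field analysis does not cover fields that vanish somewhere, or kernels that have zero initial slope or a nonrational transform. When all contours are closed it places $D$ strictly between the orders $\omega^{-2}$ and $1$, but it does not determine the rate of decay.

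\end{document}
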